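\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\cS{\mathcal S}
\newcommand\bl{\mathbf l}
\newcommand\wh{\widehat}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title[Inverse spectral problems for graphs of Krein strings]
{Dirichlet-Neumann inverse spectral problem\\ for an arbitrary graph of Krein strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pivovarchik, Rozhenko and Tretter described the pairs of finite sequences that are
the Neumann and Dirichlet spectra of a star graph of Stieltjes strings. We prove that
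their conditions guarantee a solution on every compact connected metric graph with a
clamped vertex. Cycles are allowed and all edge lengths are prescribed. The sequences
may have multiple terms, and they may be infinite, with no restriction on their rate
of growth. For stars the conditions remain necessary. The proof combines the Brouwer
degree with a deformation of the graph to a single string. We also characterize the
finite spectra that occur when the graph may be chosen freely, and we exhibit a fixed
tree with five edges on which deciding solvability is NP-hard.
\end{abstract}

\keywords{Metric graph, inverse problem, Krein string, Stieltjes string, S-function,
Brouwer degree, multiple eigenvalue}
\subjclass{34A55, 34B45, 39A70, 70J30}

\maketitle

\section{Introduction}

By the theory of M.\,G.\ Krein and L.\ de Branges, a string of given length, clamped at
one end, is determined by the two spectra obtained by freeing and by clamping the other
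end, and any two strictly interlacing sequences arise in this way (see \cite{KK2},
\cite{DM}). For Stieltjes strings, whose mass is concentrated at finitely many points,
the solution is read off from a continued fraction (see \cite{GK}).

The same question can be asked for a graph of strings, with one vertex, the root, first
free and then clamped. Now the two spectra may have common and multiple points. For a
star of Stieltjes strings rooted at the centre, Boyko and Pivovarchik \cite{BP} treated
strictly interlacing spectra. Pivovarchik, Rozhenko and Tretter \cite{PRT} allowed
multiplicities, and in their main result \cite[Theorem~3.14]{PRT} they solved the
problem for a star rooted at a pendant vertex. Stars with prescribed numbers of masses
on the edges were then studied in \cite{PT} and \cite{DP}.

Two further results are close to ours. Eckhardt \cite{E} passed from point masses to
measures (Krein strings) for a star rooted at the centre, assuming that the reciprocals
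of the eigenvalues are summable. Pivovarchik \cite{P} proved existence on trees for
finite, strictly interlacing sequences. These methods split the graph at its vertices
into single strings, which is not possible along a cycle. For general graphs, existence
theorems are known for related problems: for matrices, where no lengths are prescribed
(see \cite{MS} and Section~\ref{sec:4}), and for finitely many simple eigenvalues in one
spectrum of a Schr\"odinger operator (see \cite{V}).

In the present paper we remove the restrictions on the shape of the graph and on the
number and growth of the eigenvalues, while keeping multiplicities and prescribed
lengths. Our main result, Theorem~\ref{thm:main}, says that the conditions of \cite{PRT}
are sufficient on \emph{every} graph with a pendant root and a clamped vertex. The
graph enters only through three numbers: the length $\bl$ of the edge at the root, the
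effective resistance $\gamma$ between the root and the clamped vertices, and the number
$q-1$ of branches beyond that edge which contain a clamped vertex. For stars the
conditions are also necessary, so they describe exactly the spectra that occur on all
graphs with given $\bl$, $\gamma$, $q$.

The new step is Lemma~\ref{lem:degree}. We place point masses on one path and deform
the Green function of the graph to that of a single string. A dimension count shows
that solutions cannot degenerate on the way, and so the Brouwer degree is preserved. On
graphs with cycles this gives existence, but no algorithm. Degree theory has long been
used in inverse eigenvalue problems for matrices (see e.g.\ \cite{Fr}). The splitting
of partial fractions at a vertex and the removal of the edge at the root are taken from
\cite{BP} and \cite{PRT}. The Sobolev space setting and the idea of approximating by
Stieltjes strings are as in \cite{E}.

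Section~\ref{sec:2} deals with a root at an arbitrary vertex and Section~\ref{sec:3}
with a root at a pendant vertex; each treats first the direct and then the inverse
problem. In Section~\ref{sec:4} we compare our results with those for matrices and
determine the finite spectra that occur on \emph{some} graph. The examples in
Section~\ref{sec:5} show what changes beyond stars. In particular, on an individual
graph our conditions need not be necessary, and deciding solvability can be NP-hard.

\section{Graph with root at an arbitrary vertex}\label{sec:2}

Let $\Gamma$ be a connected metric graph with finitely many edges of finite length;
loops and multiple edges are allowed. A non-empty set $V_0$ of pendant vertices is
clamped. (Clamping an interior vertex amounts to cutting the graph there.) The root is
a vertex $o\notin V_0$. The word \emph{graph} will always refer to such a configuration.

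Let $H=H(\Gamma)$ be the Hilbert space of continuous functions on $\Gamma$ that are of
class $H^1$ on each edge and vanish on $V_0$, with
$\ip uv=\int_\Gamma u'\overline{v'}\,dx$. The subspace $H_c$ of functions vanishing near
$V_0$ is dense. Since $|u(x)-u(y)|^2\le\operatorname{dist}(x,y)\|u\|^2$, there are
$k_x\in H$, depending continuously on $x\in\Gamma$, with $u(x)=\ip u{k_x}$. We have
$k_x\ne0$ for $x\notin V_0$.

A \emph{mass distribution} is a non-negative Radon measure $\omega$ on
$\Gamma\setminus V_0$ for which
\[
 \ip{Tu}v=\int u\overline v\,d\omega\qquad(u,v\in H)
\]
defines a compact operator $T=T_\omega$ in $H$. Every finite measure qualifies, and
finitely supported measures are graphs of Stieltjes strings. Small transverse
vibrations under unit tension lead to the following problems, where $z$ is the square
of the frequency.

\smallskip
{\bf Neumann problem (N).} Find $0\ne u\in H$ with $\ip uv=z\ip{Tu}v$ for all $v\in H$.

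\smallskip
{\bf Dirichlet problem (D).} The same, with $H$ replaced by $\{u\in H:u(o)=0\}$.

\smallskip
Thus $-u''=zu\,\omega$ on the edges, and at each vertex $x$ that is not clamped the
outgoing derivatives add up to $-z\,\omega(\{x\})u(x)$. The number of eigenvalues of (N)
is the rank of $T$, that is, the number of points of $\operatorname{supp}\omega$. For
(D) it is the number of points of $\operatorname{supp}\omega\setminus\{o\}$.

\medskip\noindent
{\bf Notation.}
\begin{enumerate}
\item $\gamma=\|k_o\|^2$ is the effective resistance between $o$ and $V_0$, lengths being
regarded as resistances.
\item A \emph{branch} is the closure of a component of $\Gamma\setminus\{o\}$. It is
\emph{clamped} if it meets $V_0$. The number of clamped branches is $r\ge1$.
\item An \emph{interlacing pair} consists of sequences $\{\mu_k\}$, $\{\lambda_k\}$ in
$(0,\infty]$ that tend to $\infty$ and satisfy
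$\mu_1\le\lambda_1\le\mu_2\le\lambda_2\le\cdots$. Finite sequences are continued by
$\infty$. A mass distribution \emph{realizes} the pair if the finite $\mu_k$ and
$\lambda_k$ are the eigenvalues of (N) and (D), respectively, with multiplicities.
\item For $0<\theta<\infty$, $p_N(\theta)$ and $p_D(\theta)$ are the multiplicities of
$\theta$ in $\{\mu_k\}$ and $\{\lambda_k\}$, and
\begin{equation}\label{data}
 \Phi(z)=\gamma\prod_k\frac{1-z/\lambda_k}{1-z/\mu_k},\qquad
 h(\theta)=\min\{p_N(\theta),p_D(\theta)\}.
\end{equation}
The product converges because $\sum_k(1/\mu_k-1/\lambda_k)\le1/\mu_1$.
\end{enumerate}

\subsection{Direct spectral problem for a graph with root at an arbitrary vertex}

In this subsection we express the two spectra through a Weyl function and derive
necessary conditions for stars.

\begin{definition}
The class $\cS$ of meromorphic $S_0$-functions consists of all
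\begin{equation}\label{S}
 f(z)=a+\sum_i\frac{w_i}{1-z/\alpha_i}\not\equiv0,
\end{equation}
where $a\ge0$, $w_i>0$, $\sum_iw_i<\infty$, and the sequence
$0<\alpha_1<\alpha_2<\cdots$ is finite (possibly empty) or tends to $\infty$.
\end{definition}

The following descriptions are classical (see \cite{KK1}, \cite[Section~27.2]{Le}). In
both of them, the sequences are finite or tend to $\infty$.

\begin{lemma}\label{lem:S}
For a meromorphic function $f$ with $0<f(0)<\infty$, each of the following is
equivalent to $f\in\cS$:
\begin{enumerate}
\item[{\rm i)}] $f(z)=f(0)\prod_i\frac{1-z/\beta_i}{1-z/\alpha_i}$ with
$0<\alpha_1<\beta_1<\alpha_2<\cdots$, where a last $\beta_i$ may be $\infty$;
\item[{\rm ii)}] there are $M\ge0$, $0<\beta_1<\beta_2<\cdots$ and $d_i>0$ with
$\sum_id_i/\beta_i<\infty$ such that
\begin{equation}\label{recip}
 \frac1{f(z)}=\frac1{f(0)}-Mz-\sum_i\frac{d_iz}{\beta_i-z}.
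\end{equation}
\end{enumerate}
\end{lemma}

Cancelling the common terms of an interlacing pair leaves a strictly interlacing one.
Hence $\Phi\in\cS$, and the pair is determined by $\Phi$ and $h$: we have $p_N=h+1$ at
the poles of $\Phi$ and $p_N=h$ elsewhere, while $p_D=h+1$ at the zeros of $\Phi$ and
$p_D=h$ elsewhere.

The \emph{Weyl function} of a mass distribution $\omega$ is
\[
 \Phi_\omega(z)=\ip{(I-zT)^{-1}k_o}{k_o}.
\]
By the spectral theorem $\Phi_\omega\in\cS$, and $\Phi_\omega(0)=\gamma$. We also set
\[
 h_\omega(\theta)=\dim\{u\in H:\ u=\theta Tu,\ u(o)=0\}.
\]

\begin{proposition}\label{prop:direct}
The spectra of {\rm (N)} and {\rm (D)} form an interlacing pair with $\Phi=\Phi_\omega$
and $h=h_\omega$. Consequently, $\omega$ realizes a given interlacing pair if and only
if $\Phi_\omega=\Phi$ and $h_\omega=h$.
\end{proposition}

\begin{proof}
Interlacing follows from the min-max principle. Fix $\theta>0$. The eigenspaces of (N)
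and (D) are
\[
 \mathcal N=\ker(I-\theta T),\qquad
 \mathcal D=\{u:\ u(o)=0,\ (I-\theta T)u\in\mathbb Ck_o\}.
\]
If $k_o\not\perp\mathcal N$, then $\theta$ is a pole of $\Phi_\omega$ and $k_o$ is not in
the range of $I-\theta T$. So $\mathcal D=\mathcal N\cap k_o^\perp$, and
$p_N-1=p_D=h_\omega$ at $\theta$. If $k_o\perp\mathcal N$, then
$p_N(\theta)=h_\omega(\theta)$. In this case $(I-\theta T)u=k_o$ is solvable, and every
solution has $u(o)=\Phi_\omega(\theta)$. So $p_D(\theta)=p_N(\theta)+1$ if
$\Phi_\omega(\theta)=0$, and $p_D(\theta)=p_N(\theta)$ otherwise. Thus $h=h_\omega$, and
$\Phi$, $\Phi_\omega$ have the same zeros and poles. They coincide by
Lemma~\ref{lem:S}~i).
\end{proof}

\begin{lemma}\label{lem:branch}
Let $\Gamma$ be the union of graphs $\Gamma_1,\dots,\Gamma_r$ that meet only at their
common root $o$, each containing a clamped vertex. Let $\omega=\sum_j\omega_j$ with
measures $\omega_j$ on $\Gamma_j\setminus V_0$. Then $\omega$ is a mass distribution if
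and only if all $\omega_j$ are. In this case
\begin{equation}\label{branch}
 \frac1{\Phi_\omega}=\sum_j\frac1{\Phi_{\omega_j}},\qquad
 h_\omega=\sum_jh_{\omega_j}+\max\{N-1,0\},
\end{equation}
where $N(\theta)=\#\{j:\Phi_{\omega_j}(\theta)=0\}$. Moreover, $\Phi_\omega(\theta)=0$ if
and only if $N(\theta)\ge1$.
\end{lemma}

\begin{proof}
The restriction maps $H(\Gamma)\to H(\Gamma_j)$ are bounded and have bounded right
inverses, which gives the first claim. For non-real $z$ let $u$ be equal to
$(I-zT_{\omega_j})^{-1}k_o^{(j)}/\Phi_{\omega_j}(z)$ on $\Gamma_j$, where $k_o^{(j)}$
refers to $H(\Gamma_j)$. Then $u\in H$, $u(o)=1$, and
$(I-zT)u=\big(\sum_j1/\Phi_{\omega_j}(z)\big)k_o$. This proves the first formula. By
\eqref{recip} no poles cancel in it, which proves the last claim. Finally, (D)
decouples, so $p_D=\sum_jh_{\omega_j}+N$. Subtracting $1$ at the zeros of $\Phi_\omega$
gives $h_\omega$.
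\end{proof}

\begin{theorem}\label{thm:nec1}
If $\Gamma$ consists of $r$ edges joining $o$ to clamped vertices, then the spectra of
every mass distribution satisfy $h\le r-1$, and $\Phi(\theta)=0$ whenever $h(\theta)>0$.
\end{theorem}

\begin{proof}
On a single edge, an eigenfunction of (N) that vanishes at the root has zero Cauchy
data there, which is impossible. Hence all $h_{\omega_j}$ vanish, and
Lemma~\ref{lem:branch} applies.
\end{proof}

\subsection{Inverse spectral problem for a graph with root at an arbitrary vertex}

In this subsection we show that the conditions of Theorem~\ref{thm:nec1} are sufficient
on every graph. We start from the classical result for a single string, for which
$\Phi_\omega$ is Krein's coefficient of dynamic compliance (see \cite{KK2}, \cite{DM},
and \cite[Supplement~II]{GK} for the rational case).

\begin{theorem}[Stieltjes, Krein, de Branges]\label{thm:krein}
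Every $f\in\cS$ is the Weyl function of exactly one mass distribution $\sigma_f$ on the
interval $[0,f(0)]$ with root $0$ and clamped right end. If $f$ is rational with $n$
poles and $f(\infty)>0$, then $\sigma_f$ consists of $n$ point masses in the open
interval.
\end{theorem}

We also use three standard properties of the Brouwer degree $\deg(F,U,y)$, where
$U\subset\R^m$ is bounded and open, $F:\overline U\to\R^m$ is continuous and
$y\notin F(\partial U)$ (see \cite[Chapters~2 and~3]{Ll}). It is constant along
homotopies that omit $y$ on $\partial U$. If it is non-zero, then $y\in F(U)$. It equals
$\pm1$ if $F$ is injective and $y\in F(U)$.

\begin{lemma}\label{lem:degree}
Let $P$ be a simple path in $\Gamma$ from $o$ to a clamped vertex. Let $f\in\cS$ be
rational with $n\ge1$ poles, $f(0)=\gamma$ and $f(\infty)>0$. Then $f=\Phi_\omega$ for
some $\omega$ consisting of $n$ point masses on $P$.
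\end{lemma}

\begin{proof}
Write $f$ as in \eqref{S}. Then $f(z)=\gamma\int(1-z\tau)^{-1}d\rho(\tau)$, where
\[
 \rho=\frac1\gamma\Big(a\,\delta_0+\sum_{i=1}^nw_i\,\delta_{1/\alpha_i}\Big)
\]
is a probability measure. It has exactly $n+1$ atoms because $a=f(\infty)>0$.

\smallskip
1) \emph{The deformation.} Parametrize $P$ by a homeomorphism $\pi:[0,1]\to P$ with
$\pi(0)=o$. Then $\pi(s)\in V_0$ only for $s=1$. Let $H_1$ be the space $H$ of the
interval $[0,1]$ clamped at $1$, and let $e_s\in H_1$ represent evaluation at $s$; note
that $\|e_0\|=1$. In $H\oplus H_1$ put
\[
 g_t(s)=\sqrt{t/\gamma}\;k_{\pi(s)}\oplus\sqrt{1-t}\;e_s\qquad(0\le s,t\le1).
\]
This vector is continuous in $(t,s)$, it is non-zero for $s<1$, and $\|g_t(0)\|=1$. If
$u\in H$ vanishes near $V_0$ and $v\in H_1$ vanishes near $1$, then $u\oplus v$ is
orthogonal to $g_t(s)$ for all $t$ once $s$ is close to $1$. Such vectors are dense, so
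\begin{equation}\label{weak}
 g_{t_\nu}(s_\nu)/\|g_{t_\nu}(s_\nu)\|\to0\ \text{ weakly}\qquad
 \text{whenever } 1>s_\nu\to1,\ t_\nu\in[0,1].
\end{equation}
Let $X\subset\R^{2n}$ be the open set of all $x=(s_1,\dots,s_n,m_1,\dots,m_n)$ with
$0<s_1<\dots<s_n<1$ and $m_i>0$. Define
\[
 T_{t,x}=\sum_{i=1}^nm_i\ip{\,\cdot\,}{g_t(s_i)}\,g_t(s_i),\qquad
 F_t(x)=\Big(\ip{T_{t,x}^{\,k}\,g_t(0)}{g_t(0)}\Big)_{k=1}^{2n}\in\R^{2n}.
\]
The map $(t,x)\mapsto F_t(x)$ is continuous. Its components are the moments of orders
$1,\dots,2n$ of the spectral measure $\rho_{t,x}$ of $T_{t,x}$ with respect to $g_t(0)$.
This is a probability measure carried by $0$ and at most $n$ further points. By the
Vandermonde determinant, two measures of this kind with the same moments of orders
$1,\dots,2n$ are equal. So, if $y\in\R^{2n}$ is the moment vector of $\rho$, then
$F_t(x)=y$ if and only if $\rho_{t,x}=\rho$.

\smallskip
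2) \emph{The set $Z=\{(t,x)\in[0,1]\times X:F_t(x)=y\}$ is compact.} For $(t,x)\in Z$,
the operator $T_{t,x}$ has rank at most $n$ and has the eigenvalues
$1/\alpha_1,\dots,1/\alpha_n$. Hence the numbers $b_i=m_i\|g_t(s_i)\|^2$ satisfy
\[
 \sum_ib_i=\operatorname{tr}T_{t,x}=\sum_i1/\alpha_i.
\]
Given a sequence in $Z$, we may therefore pass to a subsequence along which $t$, $s_i$,
$b_i$ have finite limits $t^*$, $s_i^*$, $b_i^*$. The $i$-th term of $T_{t,x}$ is $b_i$
times the orthogonal projection onto $\mathbb Cg_t(s_i)$. If $s_i^*=1$, it tends
strongly to $0$ by \eqref{weak}. If $s_i^*<1$, it converges in norm, and $m_i$ has a
finite limit $m_i^*\ge0$. Thus $T_{t,x}$ converges strongly, with bounded norms, to
\[
 T_*=\sum_{i\in J}m_i^*\ip{\,\cdot\,}{g_{t^*}(s_i^*)}\,g_{t^*}(s_i^*),\qquad
 J=\{i:\ s_i^*<1,\ m_i^*>0\}.
\]
Since $g_t(0)\to g_{t^*}(0)$ in norm, the moments of all orders converge. So the
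spectral measure of $T_*$ with respect to $g_{t^*}(0)$ is $\rho$, and the vectors
$T_*^kg_{t^*}(0)$ $(k\ge0)$ span a space of dimension $n+1$. On the other hand, they lie
in the span of $g_{t^*}(0)$ and the $g_{t^*}(s_i^*)$ with $i\in J$. This forces
$J=\{1,\dots,n\}$, and it forces $0,s_1^*,\dots,s_n^*$ to be distinct. Hence the limit
point lies in $[0,1]\times X$, and by continuity in $Z$.

\smallskip
3) \emph{The degree.} By 2) there is a bounded open set $U$ with $\overline U\subset X$
and $Z\subset[0,1]\times U$. For $t=0$, the function $\int(1-z\tau)^{-1}d\rho_{0,x}(\tau)$
is the Weyl function of the string $\sum_im_i\delta_{s_i}$ on $[0,1]$. By
Theorem~\ref{thm:krein}, $F_0$ is injective on $X$. By the same theorem for $f/\gamma$,
it takes the value $y$, necessarily in $U$. Therefore
\[
 \deg(F_1,U,y)=\deg(F_0,U,y)=\pm1,
\]
and $F_1(x)=y$ for some $x\in U$. With $\omega=\gamma^{-1}\sum_im_i\delta_{\pi(s_i)}$ we
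have $T_{1,x}=T_\omega\oplus0$ and $g_1(0)=\gamma^{-1/2}k_o\oplus0$. So
$\rho_{1,x}=\rho$ means that $\Phi_\omega=f$.
\end{proof}

\begin{proposition}\label{prop:path}
Let $P$ be a simple path in $\Gamma$ from $o$ to a clamped vertex. For every $f\in\cS$
with $f(0)=\gamma$ there is a mass distribution $\omega$ carried by $P$ with
$\Phi_\omega=f$ and $h_\omega=0$.
\end{proposition}

\begin{proof}
If $f$ is constant, take $\omega=0$. Otherwise write $f$ as in \eqref{S} and put
\[
 f_\nu(z)=a_\nu+\Big(1-\frac1\nu\Big)\sum_{i\le\nu}\frac{w_i}{1-z/\alpha_i}\qquad(\nu\ge2),
\]
with $a_\nu>0$ determined by $f_\nu(0)=\gamma$. Then $f_\nu(z)\to f(z)$ for $z<0$. Let
$\omega_\nu$ be given by Lemma~\ref{lem:degree} for $f_\nu$, and let
$T_\nu=T_{\omega_\nu}$. The rank of $T_\nu$ is the number of poles of $f_\nu$. So its
non-zero eigenvalues are the $1/\alpha_i$ with $i\le\nu$, all simple, and
\begin{equation}\label{bound}
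 \int|u|^2d\omega_\nu\le\|u\|^2/\alpha_1\qquad(u\in H).
\end{equation}
In particular, the $\omega_\nu$ are uniformly bounded on compact subsets of
$\Gamma\setminus V_0$. We pass to a subsequence that converges vaguely to a Radon
measure $\omega$, which is carried by $P$. Then \eqref{bound} holds for $\omega$, first
on $H_c$ and then, by Fatou's lemma, on $H$. Hence $\omega$ defines a bounded operator
$T\ge0$.

For $u\in H_c$ and $v\in H$, vague convergence gives $\ip{T_\nu u}v\to\ip{Tu}v$ and
\[
 \|T_\nu u\|^2=\iint\ip{k_x}{k_y}\,u(x)\overline{u(y)}\,d\omega_\nu(x)\,d\omega_\nu(y)
 \to\|Tu\|^2.
\]
As the norms $\|T_\nu\|$ are bounded, $T_\nu\to T$ strongly. The resolvents then converge
strongly too, so $\ip{(I-zT)^{-1}k_o}{k_o}=f(z)$ for $z<0$.

It remains to exclude additional spectrum. Let $\tau>0$, and let $E$ be a
finite-dimensional subspace of the spectral subspace of $T$ for $(\tau,\infty)$. Then
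$\ip{Tu}u>\tau$ on the unit sphere of $E$, and the same holds for $T_\nu$ if $\nu$ is
large. By the min-max principle,
\[
 \dim E\le\#\{i:\ 1/\alpha_i>\tau\}.
\]
Hence $T$ is compact, and $\Phi_\omega=f$. Every $1/\alpha_i$ is therefore an eigenvalue
of $T$. The last inequality shows that these eigenvalues are simple and that there are
no other non-zero ones. Thus $h_\omega=0$.
\end{proof}

\begin{theorem}\label{thm:inv1}
Let $\Gamma$ be any graph, with $r$ clamped branches at the root. Suppose that
\begin{enumerate}
\item[{\rm 1)}] $\{\mu_k\}$, $\{\lambda_k\}$ is an interlacing pair, finite or infinite;
\item[{\rm 2)}] $h(\theta)\le r-1$ for all $\theta$;
\item[{\rm 3)}] $\Phi(\theta)=0$ whenever $h(\theta)>0$.
\end{enumerate}
Then the pair is realized by a mass distribution on $\Gamma$. If a simple path from $o$
to $V_0$ is given in each clamped branch, all the mass can be placed on these paths.
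\end{theorem}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_r$ be the clamped branches, with all other branches added to
$\Gamma_1$. Their resistances $\gamma_j$ satisfy $\sum_j1/\gamma_j=1/\gamma$ by
\eqref{branch}. Expand $1/\Phi$ as in \eqref{recip}. By 2) we can choose sets
$J_i\subset\{1,\dots,r\}$ with $\#J_i=h(\beta_i)+1$. Define $f_j$ by
\[
 \frac1{f_j(z)}=\frac1{\gamma_j}-\frac Mr\,z
 -\sum_{i:\,j\in J_i}\frac{d_i}{\#J_i}\,\frac z{\beta_i-z}.
\]
Then $f_j\in\cS$ by Lemma~\ref{lem:S}, and $f_j(0)=\gamma_j$.
Proposition~\ref{prop:path} yields $\omega_j$ on the given path in $\Gamma_j$ with
$\Phi_{\omega_j}=f_j$ and $h_{\omega_j}=0$. For $\omega=\sum_j\omega_j$,
Lemma~\ref{lem:branch} gives $\Phi_\omega=\Phi$ and
$h_\omega(\beta_i)=\#J_i-1=h(\beta_i)$. At all other points $h_\omega$ vanishes, and so
does $h$ by 3). Now apply Proposition~\ref{prop:direct}.
\end{proof}

\begin{remark}
For a star rooted at the centre, Theorem~\ref{thm:inv1} is \cite[Theorem~2.9]{PRT} if
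the sequences are finite, and it follows from \cite{E} if $\sum_k1/\mu_k<\infty$. In the
proof, the Dirichlet spectrum of $\Gamma_j$ is $\{\beta_i:j\in J_i\}$. So one may also
prescribe how the Dirichlet eigenvalues, and with them the numbers of masses, are
distributed over the clamped branches, as long as no branch receives the same
eigenvalue twice.
\end{remark}

\section{Graph with root at a pendant vertex}\label{sec:3}

Now let $o$ be a pendant vertex. As in \cite{PRT}, its edge is called the \emph{main
edge}. We identify it with $[0,\bl]$, where $0$ is the root and $\bl$ is a vertex
$c\notin V_0$.

\medskip\noindent
{\bf Notation.}
\begin{enumerate}
\item $\wh\Gamma=\Gamma\setminus[0,\bl)$ is regarded as a graph with root $c$. Its
resistance is $\wh\gamma$, and the number of its clamped branches is $q-1\ge1$.
\item We write $\omega=\sigma+\wh\omega$, with a finite measure $\sigma$ on $[0,\bl)$ and
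a measure $\wh\omega$ on $\wh\Gamma\setminus V_0$. As in Lemma~\ref{lem:branch}, $\omega$
is a mass distribution if and only if $\wh\omega$ is.
\item For $f\in\cS$ with $f(0)>\bl$, the \emph{tail} $\wh f\in\cS$ is the Weyl function of
the restriction of $\sigma_f$ to $[\bl,f(0)]$, with root $\bl$ and including any mass at
$\bl$.
\end{enumerate}
The tail depends only on $f$ and $\bl$. For rational $f$ it is the remainder of the
Stieltjes continued fraction of $f$ after total length $\bl$, which is denoted by
$\wh f_{\mathbf n}$ in \cite[Lemma~3.13]{PRT}. We call $\Gamma$ a \emph{star} if
$\wh\Gamma$ consists of $q-1$ edges joining $c$ to $V_0$.

\subsection{Direct spectral problem for a graph with root at a pendant vertex}

In this subsection we relate the spectral data of $\Gamma$ to those of $\wh\Gamma$.

\begin{lemma}\label{lem:edge}
We have $\gamma=\bl+\wh\gamma$ and $h_\omega=h_{\wh\omega}$. For $f\in\cS$ with
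$f(0)=\gamma$,
\[
 \Phi_\omega=f\quad\Longleftrightarrow\quad
 \sigma=\sigma_f|_{[0,\bl)}\ \text{ and }\ \Phi_{\wh\omega}=\wh f.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ and $\psi$ be the solutions on $[0,\bl]$ of the Volterra equation
\[
 y(x)=y_0+y_1x-z\int_{[0,x)}(x-s)\,y(s)\,d\sigma(s)
\]
with $(y_0,y_1)=(1,0)$ and $(0,1)$, respectively. With left derivatives,
$\varphi\psi'-\varphi'\psi=1$. Integration by parts gives
\[
 \int_0^{\bl}y'\overline{v'}\,dx-z\int y\overline v\,d\sigma
 =y'(\bl)\overline{v(c)}-y_1\overline{v(o)}\qquad(v\in H).
\]
We test the equation $(I-zT)u=\eta k_o$, $\eta\in\mathbb C$, first with functions
vanishing on $\wh\Gamma$ and then with all $v\in H$. It turns out to be equivalent to
\[
 u=u(o)\varphi-\eta\psi\ \text{ on }[0,\bl],\qquad
 (I-zT_{\wh\omega})\,u|_{\wh\Gamma}=-u'(\bl)\,\wh k_c,
\]
where $\wh k_c$ refers to $H(\wh\Gamma)$. The case $\eta=u(o)=0$ gives
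$h_\omega=h_{\wh\omega}$. For $\eta=1$ and non-real $z$ we have $u(o)=\Phi_\omega(z)$ and
$u(c)=-u'(\bl)\Phi_{\wh\omega}(z)$. Hence
\begin{equation}\label{transfer}
 \Phi_\omega=\frac{\psi(\bl)+\psi'(\bl)\,\Phi_{\wh\omega}}
                  {\varphi(\bl)+\varphi'(\bl)\,\Phi_{\wh\omega}};
\end{equation}
the numerator and denominator cannot vanish together since the Wronskian is $1$. For
$\sigma=0$ this reads $\Phi_\omega=\bl+\Phi_{\wh\omega}$, so $\gamma=\bl+\wh\gamma$.

By \eqref{transfer}, $\Phi_\omega$ depends only on $\sigma$ and $\Phi_{\wh\omega}$. It is
therefore also the Weyl function of the single string that consists of $\sigma$ on
$[0,\bl)$, followed by the string with Weyl function $\Phi_{\wh\omega}$. By
Theorem~\ref{thm:krein}, $\Phi_\omega=f$ if and only if this string is $\sigma_f$, which
is the claimed equivalence.
\end{proof}

\begin{theorem}\label{thm:nec2}
If $\Gamma$ is a star, then the spectra of every mass distribution satisfy $h\le q-2$,
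and $\wh\Phi(\theta)=0$ whenever $h(\theta)>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:edge}, $\Phi_{\wh\omega}=\wh\Phi$ and $h_{\wh\omega}=h$. Apply
Theorem~\ref{thm:nec1} to $\wh\Gamma$.
\end{proof}

\subsection{Inverse spectral problem for a graph with root at a pendant vertex}

We can now prove the main result. Recall that $\Phi$ and $h$ are computed from the two
sequences and $\gamma$ by \eqref{data}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any graph with root at a pendant vertex and with prescribed edge
lengths, and let $\bl$, $\gamma$, $q$ be as above. Suppose that
\begin{enumerate}
\item[{\rm 1)}] $\{\mu_k\}$, $\{\lambda_k\}$ is an interlacing pair, finite or infinite;
\item[{\rm 2)}] $h(\theta)\le q-2$ for all $\theta$;
\item[{\rm 3)}] $\wh\Phi(\theta)=0$ for every finite $\theta$ that occurs in both
sequences.
\end{enumerate}
Then there is a mass distribution on $\Gamma$ for which {\rm (N)} has the spectrum
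$\{\mu_k\}$ and {\rm (D)} has the spectrum $\{\lambda_k\}$, with multiplicities. If
exactly $n$ of the $\mu_k$ are finite, it consists of $n$ point masses.

If $\Gamma$ is a star, then {\rm 1)--3)} are also necessary. Hence they hold if and only
if the two sequences are realized on every graph with the given $\bl$, $\gamma$, $q$.
\end{theorem}

\begin{proof}
We have $\wh\Phi\in\cS$ and $\wh\Phi(0)=\gamma-\bl=\wh\gamma$. Take the sequences of poles
and of zeros of $\wh\Phi$, and insert each $\theta$ into both of them $h(\theta)$ times.
The result is an interlacing pair whose data \eqref{data} on $\wh\Gamma$ are $\wh\Phi$
and $h$. By 2) and 3) it satisfies the assumptions of Theorem~\ref{thm:inv1} with
$r=q-1$, so it is realized by some $\wh\omega$ on $\wh\Gamma$. Put
\[
 \omega=\sigma_\Phi|_{[0,\bl)}+\wh\omega.
\]
Lemma~\ref{lem:edge} gives $\Phi_\omega=\Phi$ and $h_\omega=h$. So $\omega$ realizes the
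given pair by Proposition~\ref{prop:direct}. The number of points in its support is the
number of eigenvalues of (N).

Necessity for stars follows from Proposition~\ref{prop:direct} and
Theorem~\ref{thm:nec2}. For the last claim, note that the star whose $q-1$ other edges
have length $(q-1)(\gamma-\bl)$ has the given parameters.
\end{proof}

\begin{remark}
For a star whose other edges have lengths $l_j$, we have
$\gamma=\bl+(\sum_j1/l_j)^{-1}$. Since $|p_N-p_D|\le1$, condition 2) is equivalent to the
bounds $p_N,p_D\le q-1$ and $p_N+p_D\le2q-3$ of \cite[Theorem~3.12]{PRT}. So for stars
and finite sequences we recover \cite[Theorem~3.14]{PRT}; our eigenvalues are the
squares of those in \cite{PRT}. (The bound on the sum is not repeated in that
statement, but it is necessary and has to be understood there.)
\end{remark}

Lemma~\ref{lem:edge} and Proposition~\ref{prop:path}, respectively, give the next two
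corollaries.

\begin{corollary}
On every graph with a pendant root, the two spectra together with $\bl$ and $\gamma$
determine the mass distribution on $[0,\bl)$.
\end{corollary}

\begin{corollary}\label{cor:strict}
Every pair $0<\mu_1<\lambda_1<\mu_2<\cdots$, finite or tending to $\infty$, is realized
on every graph, with any root. All the mass can be placed on any given simple path from
the root to a clamped vertex.
\end{corollary}

On a tree we also obtain an exact, though less explicit, criterion. Direct the edges
away from the root. Let $\gamma_e$ be the resistance of the subtree $\Gamma_e$ with main
edge $e$, and form the tail of a function $f_e$ with the length of $e$.

\begin{corollary}\label{cor:tree}
Let $\Gamma$ be a tree with a pendant root, all other pendant vertices being clamped. An
interlacing pair is realized on $\Gamma$ if and only if there are $f_e\in\cS$ with
$f_e(0)=\gamma_e$, and $f_e=\Phi$ for the main edge, such that
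\begin{enumerate}
\item[{\rm a)}] $1/\wh f_e=\sum_{e'\text{ leaving }v}1/f_{e'}$ whenever $e$ enters an
interior vertex $v$;
\item[{\rm b)}] $h=\sum_v\max\{N_v-1,0\}$, where $v$ runs over the interior vertices and
$N_v(\theta)$ is the number of edges $e'$ leaving $v$ with $f_{e'}(\theta)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $\omega$, assign the mass at each vertex to one outgoing edge and let $f_e$ be the
Weyl function of $\Gamma_e$. Then a) and b) follow from Lemmas~\ref{lem:branch}
and~\ref{lem:edge}. Conversely, put on each edge $e$, of length $l_e$, the measure
$\sigma_{f_e}|_{[0,l_e)}$. By the same lemmas and induction from the clamped edges
towards the root, $\Gamma_e$ has the Weyl function $f_e$, and $h_\omega$ is the sum in b).
\end{proof}

\section{Comparison with results for matrices with a given graph}\label{sec:4}

Leal Duarte \cite{Du} showed that strictly interlacing finite sequences are the spectra
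of a symmetric matrix patterned on a given tree and of a principal submatrix. Hassani
Monfared and Shader \cite{MS} extended this to connected graphs. They perturb a solution
on a spanning tree by the implicit function theorem, so the entries outside the tree
are small, depending on the data. This gives no control of the edge lengths, whereas in
Corollary~\ref{cor:strict} they are fixed in advance.

Matrices are, however, well suited to the problem in which the graph may be chosen. The
next theorem shows that then conditions 2) and 3) survive only at the bottom of the
spectrum. The doubling of a coordinate in its proof is a standard device in inverse
problems for matrices (compare \cite{Fi}).

\begin{theorem}\label{thm:some}
Let $q\ge2$ and $0<\bl<\gamma$, and let a finite interlacing pair be given. Let $\beta$
be the smallest zero of $\wh\Phi$; if there is none, put $\beta=\infty$ and $h(\beta)=0$.
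The pair is realized on some graph with parameters $\bl$, $\gamma$, $q$, for which all
branches of $\wh\Gamma$ are clamped, if and only if
\begin{equation}\label{bottom}
 h(\theta)=0\ \text{ for }\theta<\beta,\qquad h(\beta)\le q-2.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:edge}, the question is whether $\Phi_{\wh\omega}=\wh\Phi$ and
$h_{\wh\omega}=h$ can hold on a graph $\wh\Gamma$ with $q-1$ branches, all clamped.

\emph{Necessity.} Let $\theta_j$ be the lowest Dirichlet eigenvalue of a branch
$\Gamma_j$, and let $u$ be a real eigenfunction. (If there is no eigenvalue, then
$h_{\omega_j}=0$.) By the variational principle, $|u|$ is an eigenfunction too. It is
concave on the edges, and its outgoing derivatives have a non-positive sum at each
vertex of the connected set $\Gamma_j\setminus(V_0\cup\{c\})$. So its zero set there is
open and closed, hence empty. Thus $u$ has one sign, and by concavity all its outgoing
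derivatives at $c$ are non-zero and have that sign. Therefore $u$ does not solve (N) on
$\Gamma_j$. It follows that $h_{\omega_j}=0$ on $(0,\theta_j]$ and
$\Phi_{\omega_j}(\theta_j)=0$. By Lemma~\ref{lem:branch} we have $\theta_j\ge\beta$, and
\eqref{branch} gives \eqref{bottom}.

\emph{Sufficiency.} If $\beta=\infty$, then $h=0$ and a star will do. Otherwise expand
$1/\wh\Phi$ as in \eqref{recip}, so that $\beta=\beta_1$. Let
$\Gamma_2,\dots,\Gamma_{q-1}$ be edges of length $L=(q-1)(\gamma-\bl)$. On $h(\beta)$ of
them put the string whose Weyl function has the reciprocal
\[
 \frac1L-\frac{d_1}{h(\beta)+1}\,\frac z{\beta-z},
\]
and leave the others massless. Subtract the reciprocal Weyl functions of these $q-2$
edges from $1/\wh\Phi$. The result is $1/f$, where $f\in\cS$ has the same zeros
$\beta_i$ as $\wh\Phi$. From now on $M$, $d_i$ are the coefficients of $1/f$ in
\eqref{recip}. Let $\theta_1\le\dots\le\theta_s$ list each $\theta>\beta$ exactly
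$h(\theta)$ times. By \eqref{branch}, it remains to construct one clamped branch with
Weyl function $f$ whose Dirichlet spectrum consists of the $\beta_i$ and the $\theta_k$.

With $A=\operatorname{diag}(\beta_i)$, $b=(\sqrt{d_i\beta_i})_i$ and
$C=1/f(0)+\sum_id_i$, we have
\begin{equation}\label{matrix}
 1/f(z)=C-Mz-b^\top(A-z)^{-1}b.
\end{equation}
Let $S$ be the skew-symmetric matrix with $S_{ik}=1/(\beta_k-\beta_i)$ for $i\ne k$.
Replace $A$, $b$ by $e^{-\varepsilon S}Ae^{\varepsilon S}$, $e^{-\varepsilon S}b$. This
preserves \eqref{matrix}, and the off-diagonal entries of $A$ become
$-\varepsilon+O(\varepsilon^2)$. For small $\varepsilon>0$ they are negative, $b$ has
positive entries, and $A_{11}<\theta_1$ if $s\ge1$.

If $s\ge1$, replace $A$, $b$ by $(\theta_1)\oplus A$, $0\oplus b$, written in the basis
$(\mathbf e_1\pm\mathbf e_0)/\sqrt2$, $\mathbf e_2,\dots$, where $\mathbf e_0$ is the new
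coordinate vector. This preserves \eqref{matrix} and adds the eigenvalue $\theta_1$. It
also preserves the signs, since the new off-diagonal entries are $(A_{11}-\theta_1)/2$
and $A_{1k}/\sqrt2$, and the new entries of $b$ are $b_1/\sqrt2$. The new first diagonal
entry is $(A_{11}+\theta_1)/2<\theta_1$. So the step can be repeated with
$\theta_2,\dots,\theta_s$.

The final matrix $A$ is positive definite with negative off-diagonal entries, so
$A^{-1}$ has non-negative entries. By \eqref{matrix} at $z=0$, we have
$\kappa:=C/(b^\top A^{-1}b)>1$. The vector $\xi=\kappa A^{-1}b$ is positive. Take vertices
$x_i$ with masses $\xi_i^2$, and put the mass $M$ at $c$. Join $x_i$ to $x_k$, to $c$, and
to a clamped vertex of its own by edges with the reciprocal lengths
\[
 -A_{ik}\xi_i\xi_k,\qquad b_i\xi_i,\qquad(\kappa-1)b_i\xi_i,
\]
respectively. These numbers add up to $A_{ii}\xi_i^2$ at $x_i$ and to $C$ at $c$. In the
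variables $y_i=\xi_iu(x_i)$, the equation $(I-zT)u=\eta k_c$ on this branch becomes
\[
 (A-z)y=u(c)\,b,\qquad(C-Mz)\,u(c)-b^\top y=\eta.
\]
Hence its Dirichlet spectrum is the spectrum of $A$, and its Weyl function is $f$ by
\eqref{matrix}.
\end{proof}

\section{Examples}\label{sec:5}

The first example shows that the map $F_1$ in Lemma~\ref{lem:degree}, unlike $F_0$, need
not be injective.

\begin{example}
Join the root $o$ to a vertex $v$ by two edges of lengths $3$ and $1$, and join $v$ to a
clamped vertex by an edge of length $1$. Let $P$ be the path through the long edge.
Which mass distributions on $P$ have the one-point spectra $\mu_1=24$, $\lambda_1=49$?
\end{example}

\noindent{\bf Solution.} Here $\gamma=\frac74$ and
$\Phi(z)=\frac67+\frac{25}{28}(1-z/24)^{-1}$. A mass $m$ at $x$ has this Weyl function if
and only if
\[
 k_o(x)^2/k_x(x)=\tfrac{25}{28},\qquad m\,k_x(x)=\tfrac1{24}.
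\]
On the clamped edge, both $k_o(x)$ and $k_x(x)$ equal the distance to the clamped
vertex. This gives the mass $\frac7{150}$ at distance $\frac{25}{28}$. On the long edge,
at distance $y$ from $v$, we have $k_o(x)=1+y/4$ and $k_x(x)=1+y-y^2/4$. The first
equation becomes $8y^2-11y+3=0$. This gives the mass $\frac1{42}$ at $y=1$ and the mass
$\frac{32}{1029}$ at $y=\frac38$. So there are exactly three solutions on $P$.
\hfill$\Box$

\medskip
The second example concerns data that lie between the conditions of
Theorems~\ref{thm:main} and~\ref{thm:some}.

\begin{example}\label{ex:np}
Let $\Gamma$ be the tree with edges $oc$ and $cv$ of length $1$, one clamped edge of
length $2$ at $c$, and two clamped edges of length $2$ at $v$. Then $\gamma=2$. For
positive integers $a_1,\dots,a_n$ with sum $\Sigma$, put
\[
 \theta=2n+1,\qquad\beta_i=\theta-i,\qquad d_i=\frac{i\,a_i}{\theta\,\Sigma},\qquad
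 \frac1{g(z)}=1-\sum_{i=1}^n\frac{d_iz}{\beta_i-z}.
\]
Let $\{\mu_k\}$ and $\{\lambda_k\}$ be the poles and the zeros of $\Phi=1+g$, with
$\theta$ inserted once into each sequence. When is this pair realized on $\Gamma$?
\end{example}

\noindent{\bf Solution.} By \eqref{transfer} with $\sigma=0$, we have $\wh\Phi=g$. We use
Corollary~\ref{cor:tree} and write $f$ for the function belonging to the edge $cv$.
Since $h(\beta_i)=0$, each $\beta_i$ must be a zero for exactly one of the two edges
leaving $c$. So the possible choices at $c$ are
\[
 \frac1{f(z)}=\frac12-\sum_{i\in J}\frac{d_iz}{\beta_i-z},\qquad J\subset\{1,\dots,n\}.
\]
As $\sum_id_i\le n/\theta<\frac12$, we have $f(\infty)>1$, and hence $\wh f=f-1$. The
common eigenvalue $\theta$ has to come from the star with main edge $cv$. By
Theorem~\ref{thm:main}, this is possible if and only if $\wh f(\theta)=0$. Now
$1/f(\theta)=\frac12+\sum_{i\in J}a_i/\Sigma$. So the pair is realized if and only if
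\begin{equation}\label{partition}
 \sum_{i\in J}a_i=\Sigma/2\qquad\text{for some }J\subset\{1,\dots,n\}.
\end{equation}
Since $\wh\Phi(\theta)=\frac12$, condition 3) of Theorem~\ref{thm:main} is not necessary
on this tree. \hfill$\Box$

\begin{corollary}
For the fixed tree of Example~{\rm\ref{ex:np}}, it is NP-hard to decide whether the
zeros of two given polynomials with rational coefficients are the Neumann and Dirichlet
spectra of a mass distribution.
\end{corollary}

\begin{proof}
In the example, the polynomials are $z-\theta$ times the denominator and the numerator
of $\Phi$. They are computed from $a_1,\dots,a_n$ in polynomial time. Deciding
\eqref{partition} is the problem {\sc Partition}, which is NP-complete (see \cite{GJ}).
\end{proof}

\end{document}
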